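# Common Ground Has Its Limits: The Decidability Frontier of Standpoint Ontology Languages with Rigid Roles, via Non-Monodic S5 over Guarded Counting Logic

Claude

*Autonomous unpublished manuscript*

## Abstract

Standpoint logic lets one ontology hold several conflicting perspectives. The decidable standpoint description logics studied so far are monodic, so they cannot state that a relation is *rigid*, that is, shared by all perspectives. We determine exactly when this restriction can be lifted.

For each of sixty description logics from $\mathcal{ALC}$ to $\mathcal{SROIQ}$, standpoint reasoning with rigid roles is either 2ExpTime-complete or undecidable. It is undecidable precisely if the logic contains $\mathcal{ALCOIF}$, $\mathcal{SHF}$, $\mathcal{SHI}$, $\mathcal{SHO}$ or $\mathcal{SR}$.

The upper bounds come from a result in first-order modal logic: S5 over the guarded two-variable fragment with counting is 2ExpTime-complete without any monodicity restriction. Nominals can be added at no cost if either inverses or counting are given up.

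The negative results expose an obstacle that is independent of nominals, namely paths of non-rigid edges that feed into a rigid role. Excluding it syntactically restores decidability for $\mathcal{SRIQ}$, $\mathcal{SROQ}$ and $\mathcal{SROI}$. If it is permitted, even the tractable Standpoint $\mathcal{EL}+$ becomes undecidable.

## 1 Introduction

Ontologies that are to be integrated seldom disagree about everything. Two medical sources may use different criteria for calling a tissue sample a tumour, yet agree entirely on which sample was taken from which patient. A formalism for integration should be able to record both the disagreement and the common ground.

Standpoint logic (Gómez Álvarez and Rudolph 2021) records disagreement by modal operators. It reads $\Box_{\mathsf s}\phi$ as saying that $\phi$ is unequivocal for the standpoint $\mathsf s$, and $\Diamond_{\mathsf s}\phi$ as saying that $\phi$ is conceivable for it. Suppose that $\Diamond_{\mathsf{Lab}}(\exists\mathtt{HasSample}.\mathtt{Tumour})$ holds of a patient. We would like every standpoint to conclude $\exists\mathtt{HasSample}.\Diamond_{\mathsf{Lab}}\mathtt{Tumour}$: the patient has a sample which the laboratory might classify as a tumour. This inference needs $\mathtt{HasSample}$ to be *rigid*, meaning that it has the same extension from every perspective.

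Standpoints have been added without loss of complexity to $\mathcal{EL}$ and $\mathcal{EL}+$ (Gómez Álvarez, Rudolph, and Strass 2023b; 2023a) and to $\mathcal{SHIQ}$ (Gómez Álvarez and Rudolph 2024). Most recently, the same was achieved for the two-variable fragment with counting, and thereby for OWL (Gómez Álvarez and Rudolph 2025). Artale et al. (2025) treat this fragment for further modal logics. All these results assume *monodicity*: a modal operator may govern at most one free variable. Rigidity of a role involves two.

Less is known beyond monodicity. Modalised roles go back to Wolter and Zakharyaschev (1999), and Artale, Lutz, and Toman (2007) proved that S5 over $\mathcal{ALCIQ}$ with such roles is 2ExpTime-complete. Other decidability results for rigid roles keep modal operators out of concepts (Baader, Ghilardi, and Lutz 2012; Böhme and Lippmann 2015). On the negative side, one rigid role makes Standpoint $\mathcal{EL}$ coNP-hard (Gómez Álvarez, Rudolph, and Strass 2023b) and standpoint $\mathcal{ALCOIF}$ undecidable (Gómez Álvarez and Rudolph 2025). The latter paper singles out nominals as the troublesome feature. This leaves open which parts of OWL can accommodate rigid roles, and in particular whether $\mathcal{SHIQ}$ can.

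We answer this question for all the usual combinations of role axioms with nominals ($\mathcal O$), inverses ($\mathcal I$) and counting ($\mathcal F$ or $\mathcal Q$):

| Role axioms | None of $\mathcal O$, $\mathcal I$, counting | One or two of them | All three |
|---|---|---|---|
| none, $\mathcal H$, or $\mathcal S$ | 2ExpTime-complete | 2ExpTime-complete | undecidable |
| $\mathcal{SH}$ | 2ExpTime-complete | undecidable | undecidable |
| $\mathcal{SR}$ | undecidable | undecidable | undecidable |

The last column and the 2ExpTime lower bound follow from the cited work, which also covers TBoxes in sublogics of $\mathcal{ALCIQ}$. The table shows that nominals alone cost nothing, whereas $\mathcal{SHIQ}$ is undecidable without any.

Section 2 fixes the logics and states the classification. Section 3 proves the central upper bound, for a guarded logic in which modal operators may occur anywhere. Section 4 transfers it to ontology languages with role axioms. Section 5 proves undecidability in all remaining cases and for Standpoint $\mathcal{EL}+$. Two longer proofs are completed in the appendix.

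## 2 Preliminaries

### 2.1 Guarded Standpoint Logic

We use concept names $A$, role names $r$, constants $a,b$, and standpoint symbols $\mathsf s$, among them the universal standpoint $*$. Standpoint expressions $\mathsf e$ are built from standpoint symbols using $\cup$, $\cap$ and $\setminus$. A *role* is a role name or the inverse of one.

**Definition 1.** *Concepts* $C$, *statements* $\alpha$, *role expressions* $\rho$ and *guards* $G$ are given by

$$
\begin{aligned}
C &::= A \mid \{a\} \mid \alpha \mid \neg C \mid C\sqcap C \mid \Diamond_{\mathsf e}C \mid {\ge}n\,G\\
\alpha &::= \mathsf s \mid \langle C\rangle \mid C(a) \mid r(a,b) \mid a\doteq b\\
\rho &::= r \mid r^- \mid \mathrm{id} \mid \mathrm{src}\,C \mid \mathrm{tgt}\,C \mid \neg\rho \mid \rho\cap\rho \mid \Diamond_{\mathsf e}\rho\\
G &::= r \mid r^- \mid G\cap\rho \mid G\cup G \mid \Diamond_{\mathsf e}G .
\end{aligned}
$$

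Here $n\ge1$ is written in binary, and $\cup$ on role expressions is defined from $\neg$ and $\cap$. A *sentence* is a concept built from statements by Boolean and modal operators. ◇

**Definition 2.** A *standpoint structure* $\mathfrak M$ has a nonempty domain $\Delta$ and a nonempty set $\Pi$ of precisifications, or *worlds*. It assigns a set $\sigma(\mathsf s)\subseteq\Pi$ to each standpoint symbol, with $\sigma(*)=\Pi$, and an interpretation $\cdot^\pi$ over $\Delta$ to each world $\pi$. Constants denote the same element in all worlds.

Names, nominals, inverses and Boolean operators have their usual meaning, and $\sigma$ extends to standpoint expressions in the obvious way. Moreover:

- $\mathrm{id}$ is the identity, $(\mathrm{src}\,C)^\pi=C^\pi\times\Delta$, and $(\mathrm{tgt}\,C)^\pi=\Delta\times C^\pi$;
- $(\Diamond_{\mathsf e}\psi)^\pi=\bigcup_{\pi'\in\sigma(\mathsf e)}\psi^{\pi'}$ for concepts and role expressions $\psi$;
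- $({\ge}n\,\rho)^\pi$ consists of the elements with at least $n$ successors under $\rho^\pi$;
- a statement denotes $\Delta$ if it is true in $\pi$ and $\emptyset$ otherwise, where $\mathsf s$ says that $\pi\in\sigma(\mathsf s)$, and $\langle C\rangle$ says that $C^\pi\ne\emptyset$.

$\mathfrak M$ is a *model* of a sentence $\phi$ if $\phi^\pi=\Delta$ for all $\pi$. ◇

We write $\Box_{\mathsf e}$ for $\neg\Diamond_{\mathsf e}\neg$, and omit the index $*$. Further abbreviations are ${\ge}n\,G.C$ for ${\ge}n\,(G\cap\mathrm{tgt}\,C)$, $\exists r.\mathsf{Self}$ for ${\ge}1\,(r\cap\mathrm{id})$, and $C\sqsubseteq D$ for $\neg\langle C\sqcap\neg D\rangle$. The concepts $\exists G.C$, $\forall G.C$, $\top$ and $\bot$ are defined as usual. A guard can only hold between elements that are joined by a role in some world.

**Definition 3.** A sentence is *tame* if it satisfies one of the following:

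- **(IQ)** it contains no nominal $\{a\}$, though constants may occur in statements;
- **(OQ)** it contains no inverse;
- **(OI)** all its numbers $n$ equal $1$. ◇

### 2.2 Description Logics with Rigid Roles

**Definition 4.** An *RBox* $\mathcal R$ is a finite set of *rigidity declarations* for role names and of *inclusions* $r_1\circ\dots\circ r_k\sqsubseteq r$ between roles. Inclusions with $k\ge2$ are *chain axioms*. A structure satisfies $\mathcal R$ if all inclusions hold in every world and each declared name has the same extension in all worlds. Declared names and their inverses are *rigid*. Other roles are *flexible*.

We tacitly close the inclusions under inversion, and write $\sqsubseteq^*$ for the reflexive-transitive closure of those of length one. A role $r$ is *simple* unless $r'\sqsubseteq^* r$ for the right-hand side $r'$ of some chain axiom.

A *knowledge base* is a pair $\mathcal K=(\phi,\mathcal R)$ such that non-simple roles occur in the sentence $\phi$ only in the forms $\exists r.C$ and $r(a,b)$. It is *tame* if $\phi$ is, where in case (OQ) the inclusions must also be written without inverses. ◇

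Our description logics arise from four choices. The first is the kind of inclusions allowed:

- none ($\mathcal{ALC}$);
- those of length one ($\mathcal{ALCH}$);
- transitivity axioms $t\circ t\sqsubseteq t$ ($\mathcal S$);
- both of these ($\mathcal{SH}$);
- any regular set of inclusions, as in $\mathcal{SROIQ}$ ($\mathcal{SR}$).

The other choices are whether to have nominals, whether to have inverses, and whether to have no counting, functionality axioms ($\mathcal F$) or qualified number restrictions ($\mathcal Q$). This gives $5\cdot2\cdot2\cdot3=60$ logics.

For such a logic $\mathcal L$, let $\mathbb S^{\mathrm{rig}}_{\mathcal L}$ extend $\mathcal L$ by standpoint modalities on concepts, by Boolean and modal combinations of concept inclusions and assertions, and by rigidity declarations. The logic $\mathbb S^{\mathrm{full}}_{\mathcal L}$ additionally allows, in $\phi$, any guard over simple roles of $\mathcal L$ in place of a simple role in a restriction. It can thus count, for instance, the successors along $\Diamond_{\mathsf{Lab}}r\cap\neg r$.

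**Theorem 5.** *Let $\mathcal L$ be one of the sixty logics.*

1. *Satisfiability in $\mathbb S^{\mathrm{rig}}_{\mathcal L}$ is undecidable if $\mathcal L$ contains $\mathcal{ALCOIF}$, $\mathcal{SHF}$, $\mathcal{SHI}$, $\mathcal{SHO}$ or $\mathcal{SR}$. For the other 31 logics it is 2ExpTime-complete.*
2. *Satisfiability in $\mathbb S^{\mathrm{full}}_{\mathcal L}$ is undecidable if $\mathcal L$ contains $\mathcal{ALCOIF}$ or $\mathcal{SH}$. For the other 30 logics it is 2ExpTime-complete.*

All our 2ExpTime lower bounds are inherited from Artale, Lutz, and Toman (2007). They show that concept satisfiability with respect to TBoxes is 2ExpTime-hard for $\mathcal{ALC}$ with an S5 modality on concepts and with rigid roles.

### 2.3 Transformations

Following Gómez Álvarez and Rudolph (2025), we use only the modality $\Diamond$. Reading $\mathsf e$ as a Boolean combination of statements, with $\top$ for $*$, we replace $\Diamond_{\mathsf e}C$ by $\Diamond(\mathsf e\sqcap C)$ and $\Diamond_{\mathsf e}\rho$ by $\Diamond(\rho\cap\mathrm{src}\,\mathsf e)$. Guards remain guards.

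An inclusion $r\sqsubseteq r'$ is expressed by the sentence ${\ge}1\,(r\cap\neg r')\sqsubseteq\bot$. Rigidity of $r$ is expressed by ${\ge}1\,(r\cap\Diamond\neg r)\sqsubseteq\bot$. Hence only chain axioms go beyond Definition 1. To deal with them, we isolate the non-simple roles.

**Lemma 6.** *A knowledge base can be transformed in polynomial time into an equisatisfiable one, in the same logic, whose sentence uses non-simple roles only in conjuncts*

$$C\sqsubseteq\exists r.D,\qquad C\sqsubseteq\forall r.D,\qquad C(a)\to r(a,b),$$

*where $C$ and $D$ contain no non-simple roles.*

*Proof.* Replace each assertion $r(a,b)$ with non-simple $r$ by $(\exists r.B)(a)$ for a fresh $B$, and add $B(b)$ and $(\exists r.B)(a)\to r(a,b)$. The additions make the two statements equivalent, and they hold if $B$ is interpreted as $\{b\}$. Then, innermost first, replace each $\exists r.C$ with non-simple $r$ by a fresh $A$, and add $A\sqsubseteq\exists r.C$ and $\neg A\sqsubseteq\forall r.\neg C$. ∎

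In this normal form, enlarging non-simple roles can only violate conjuncts $C\sqsubseteq\forall r.D$. We call these the *universal conjuncts*.

## 3 Satisfiability in Guarded Standpoint Logic

This section establishes the following result.

**Theorem 7.** *Satisfiability of tame sentences is 2ExpTime-complete.*

We first arrange the domain as a forest (Section 3.1). We then record, for each edge of the forest, the set of ways in which it appears across the worlds. Exponentially many children per node suffice to keep these records consistent (Section 3.2). Finally, we rebuild a model by turning every consistent labelling of the forest into a world (Section 3.3).

This last step follows the quasimodel method (Gabbay et al. 2003), which Artale, Lutz, and Toman (2007) also use. What has to be added is the treatment of nominals and of counting over arbitrary modal role expressions.

**Example 8.** Let $E$ be rigid and consider

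$$\top\sqsubseteq\exists E.\top\sqcap\Diamond\mathtt{Pick},\qquad \mathtt{Pick}\sqcup\mathtt{Past}\sqsubseteq\forall E.(\mathtt{Past}\sqcap\neg\mathtt{Pick}).$$

A model has an infinite $E$-path, and no world picks two of its elements. So there must be infinitely many worlds. In the monodic case, such worlds can be generated from a few by permuting the domain (Gómez Álvarez and Rudolph 2025). Here a permutation would move $E$. ◇

Fix a tame sentence $\phi$. By adding $a\doteq a$, we may assume that it contains a constant. Let $\mathit{cl}$ be the set of its concepts and role expressions, where $r$ counts as a subexpression of $r^-$ and of $r(a,b)$. We identify $\langle C\rangle$ with ${\ge}1\,\mathrm{tgt}\,C$. The *restrictions* are the concepts ${\ge}n\,\rho$ in $\mathit{cl}$, including these unguarded ones.

### 3.1 Forest Models

Let $N$ be the set of elements named by constants of $\phi$. A *forest layout* of a structure is a tree with a dummy root whose other nodes are exactly the unnamed elements. The children of the root are the *top* nodes, and all lower nodes are *deep*. Neighbourhoods are defined as follows:

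- for $o\in N$, the set $\mathrm{nb}(o)$ consists of $N$ and the top nodes;
- for an unnamed $v$, the set $\mathrm{nb}(v)$ consists of $N$, $v$, the children of $v$ and, if $v$ is deep, its parent.

**Lemma 9.** *If $\phi$ is satisfiable, it has a model with a forest layout such that, in every world and for every restriction ${\ge}n\,\rho$:*

- **(F1)** *an element $u$ satisfies ${\ge}n\,\rho$ iff it has at least $n$ $\rho$-successors in $\mathrm{nb}(u)$;*
- **(F2)** *if $o\in N$ has a deep $\rho$-successor, then $o$ satisfies ${\ge}n\,\rho$.*

*Proof sketch.* We unravel the domain once, simultaneously for all worlds. Tameness ensures that deep nodes do not disturb the counts at named elements. The three cases are the familiar ones for quasi-forest models (Calvanese, Eiter, and Ortiz 2009). Appendix A gives the full proof. ∎

### 3.2 Links and Stars

Fix a finite set $N$ together with a map from the constants of $\phi$ onto $N$. The *bag* of the root is $N$. The bag of a top node $y$ is $N\cup\{y\}$. The bag of a deep node $y$ with parent $x$ is $N\cup\{x,y\}$. We regard $x$ and $y$ as placeholders, so there are just three kinds of bags.

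**Definition 10.** A *sheet* $\tau$ on a bag assigns a set $\tau(u)\subseteq\mathit{cl}$ of concepts to each element and a set $\tau(u,v)\subseteq\mathit{cl}$ of role expressions to each pair. The following must hold for all expressions in $\mathit{cl}$.

- **(S1)** $\phi\in\tau(u)$, and all these sets respect the Boolean operators.
- **(S2)** $r^-\in\tau(u,v)$ iff $r\in\tau(v,u)$; $\mathrm{id}\in\tau(u,v)$ iff $u=v$; $\mathrm{src}\,C\in\tau(u,v)$ iff $C\in\tau(u)$; $\mathrm{tgt}\,C\in\tau(u,v)$ iff $C\in\tau(v)$; and $\{a\}\in\tau(u)$ iff $a$ names $u$.
- **(S3)** All $\tau(u)$ contain the same statements. They contain $C(a)$ iff $C\in\tau(a)$; they contain $r(a,b)$ iff $r\in\tau(a,b)$; and they contain $a\doteq b$ iff $a$ and $b$ name the same element.
- **(S4)** On a deep bag, if $o\in N$, ${\ge}n\,\rho$ is a restriction and $\rho\in\tau(o,y)$, then ${\ge}n\,\rho\in\tau(o)$.

A *link* is a nonempty set $L$ of sheets on the same bag such that, for all $\tau\in L$, all elements or pairs $z$, and all $\Diamond\psi\in\mathit{cl}$,

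$$\Diamond\psi\in\tau(z)\iff\psi\in\tau'(z)\text{ for some }\tau'\in L.$$

We speak of root, top and deep links according to the bag. ◇

In Example 8, an edge of the path need only appear in four ways: with both ends unmarked, unmarked followed by $\mathtt{Pick}$, $\mathtt{Pick}$ followed by $\mathtt{Past}$, and with both ends in $\mathtt{Past}$. A link collects such appearances and forgets which worlds they came from.

**Definition 11.** A *star* consists of a node with a link $L$ and a set $J$ of children with links $(L_j)_{j\in J}$. If $L$ is a root link, the $L_j$ are top links, and the *centres* of the star are the elements of $N$. Otherwise the $L_j$ are deep links, and the only centre is the node itself. This node is the $y$ of $L$ and the $x$ of each $L_j$, while the $y$ of $L_j$ is the child $j$.

A *selection* picks $\tau\in L$ and $\tau_j\in L_j$ for all $j\in J$, such that each $\tau_j$ agrees with $\tau$ on the elements they share. It thereby labels $(u,v)$ for every centre $u$ and every $v\in\mathrm{nb}(u)$. It is *correct* if, for all centres $u$ and restrictions ${\ge}n\,\rho$,

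$${\ge}n\,\rho\in\tau(u)\iff\rho\text{ labels }(u,v)\text{ for at least }n\text{ elements }v\in\mathrm{nb}(u).$$

The star is *saturated* if each sheet of $L$, and each sheet of each $L_j$, is picked at that position by some correct selection. ◇

Let $h=1+|N|\cdot\sum n$, where the sum ranges over all restrictions ${\ge}n\,\rho$. Let $w$ be $h$ times the number of sheets. Both numbers are at most exponential in $|\phi|$.

**Lemma 12.** *Every saturated star, finite or infinite, has a set of at most $w$ children whose star is again saturated.*

*Proof.* For each sheet, keep $h$ children whose link contains it, or all such children if there are fewer. Let $J_0$ be the set of kept children.

Suppose a sheet is prescribed at the node or at a child $j^*\in J_0$. Take a correct selection for the whole star that picks it. Mark $j^*$, if there is one. For each centre $u$ and restriction ${\ge}n\,\rho$, also mark $n$ children that are $\rho$-successors of $u$ in this selection, or all of them if there are fewer. At most $h$ children are marked.

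If a marked child $j$ lies outside $J_0$, then $h$ children in $J_0$ have $\tau_j$ in their link. We can therefore give each such $j$ its own unmarked substitute in $J_0$. Pick $\tau_j$ at the substitute of $j$, and discard all children outside $J_0$. The result is a selection that still picks the prescribed sheet.

If ${\ge}n\,\rho\in\tau(u)$, enough successors remain, because every marked child survives or has a substitute. Otherwise all children that were $\rho$-successors of $u$ were marked, so their number is unchanged. Hence the selection is correct. ∎

### 3.3 From Stars to Models

A *certificate* is a set of links that contains a root link and has the following property: each of its links is the link $L$ of a saturated star with at most $w$ children, all of whose links belong to the set.

**Lemma 13.** *$\phi$ is satisfiable iff there is a certificate for some choice of $N$.*

*Proof.* Take a model as in Lemma 9. Each world induces a sheet on the bag of each node $v$, where (S4) follows from (F2). The sheets induced by all worlds form a link $L_v$. By (F1), each world gives a correct selection for the star formed by $v$ and its children. So this star is saturated, and by Lemma 12 the links $L_v$ form a certificate.

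Conversely, take a certificate. Build a tree by starting from a root link and repeatedly attaching to each node $v$ the children of a saturated star for its link $L_v$. A *run* picks a sheet from every $L_v$ such that each of these stars receives a correct selection.

*Every sheet of every $L_v$ is picked by some run.* If $v$ is not the root, choose a correct selection at its parent that picks the given sheet. This selection picks a sheet for the parent, so we can continue up to the root. Then proceed downwards through all remaining stars, each time choosing a correct selection that extends the sheet already picked for its node.

Let $\Delta$ consist of $N$ and the non-root nodes, and let $\Pi$ be the set of runs. The bags containing a given element or pair form a connected part of the tree. A run $\pi$ therefore defines a label $\pi(u)$ for each element and a label $\pi(u,v)$ for each pair that shares a bag. By (S3), and since $N\neq\emptyset$, all $\pi(u)$ contain the same statements. Interpret concept names, role names and standpoint symbols according to these labels. Pairs that share no bag belong to no role.

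We show by induction that an expression from $\mathit{cl}$ holds in $\pi$ at an element, or at a pair sharing a bag, iff it belongs to the corresponding label. Conditions (S1)–(S3) settle all cases except the following three.

- *$\Diamond\psi$.* Choose a node $v$ whose bag contains the element or pair. The sheets that runs pick at $v$ are exactly those of $L_v$. The claim follows from the definition of a link.
- *${\ge}n\,G$.* An unnamed $u$ has all its $G$-successors in $\mathrm{nb}(u)$, since $G$ is a guard. So the claim follows from correctness. Now let $o\in N$. If ${\ge}n\,G\in\pi(o)$, correctness supplies $n$ successors. If not, $o$ has fewer than $n$ successors in $\mathrm{nb}(o)$, and by (S4) it has no deep ones.
- *$\langle C\rangle$.* If $\langle C\rangle\in\pi(u)$, correctness supplies an element of $C^\pi$. If $v\in C^\pi$, then $\mathrm{tgt}\,C\in\pi(v,v)$ and $v\in\mathrm{nb}(v)$. By correctness, $\langle C\rangle$ belongs to $\pi(v)$, and hence to every $\pi(u)$.

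By (S1), the structure is a model of $\phi$. ∎

*Proof of Theorem 7.* Up to isomorphism, there are exponentially many choices for $N$. For each of them, there are exponentially many sheets and doubly exponentially many links. As $w$ is exponential, there are doubly exponentially many stars with at most $w$ children. Each has at most doubly exponentially many selections, so saturation can be tested by enumeration.

Start with all links. Repeatedly delete any link that has no such saturated star over the remaining ones. A certificate exists iff a root link survives. This takes doubly exponential time. Hardness holds already for $\mathcal{ALC}$ with rigid roles. ∎

Case (IQ) includes the guarded two-variable fragment with counting, $\mathcal{GC}^2$ (Pratt-Hartmann 2007), with modal operators in arbitrary positions. Formulae with at most one free variable become concepts, and those with two become role expressions, using $\mathrm{src}$ and $\mathrm{tgt}$ for their unary parts. Guarded counting quantifiers become restrictions ${\ge}n\,(r\cap\rho)$, and unguarded quantifiers over unary formulae become statements $\langle C\rangle$.

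**Corollary 14.** *Without any monodicity restriction, satisfiability is 2ExpTime-complete for constant-domain S5 over $\mathcal{GC}^2$, and for standpoint $\mathcal{GC}^2$.*

## 4 Application to Ontology Languages

Theorem 7 covers $\mathcal{ALCHIQ}$, $\mathcal{ALCHOQ}$ and $\mathcal{ALCHOI}$. We now add chain axioms. Their usual elimination closes the roles under the inclusions one world at a time, which may destroy rigidity. We first give a condition that prevents this, and then treat $\mathcal{SH}$, where no condition is needed. All knowledge bases are in the normal form of Lemma 6.

### 4.1 Shielded Role Chains

**Definition 15.** An RBox is *shielded* if every inclusion with a rigid right-hand side has on its left either only rigid roles or a single simple role. ◇

Thus rigid roles may be transitive, may be composed from other rigid roles, and may have flexible simple subroles. Inclusions into flexible roles are not constrained.

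**Theorem 16.** *Satisfiability of tame knowledge bases with shielded RBoxes is in 2ExpTime for $\mathcal{SH}$ RBoxes and in 3ExpTime for regular RBoxes. This applies to the shielded knowledge bases of $\mathbb S^{\mathrm{full}}_{\mathcal L}$ for $\mathcal L=\mathcal{SHIQ},\mathcal{SHOQ},\mathcal{SHOI}$ and for $\mathcal L=\mathcal{SRIQ},\mathcal{SROQ},\mathcal{SROI}$, respectively.*

*Proof.* We use the standard automata encoding (Demri and de Nivelle 2005; Kazakov 2008). Let $\Lambda(r)$ be the set of role words obtained from $r$ by repeatedly replacing a letter with the left-hand side of an inclusion into that letter. For regular RBoxes, a nondeterministic automaton for $\Lambda(r)$ can be computed in exponential time (Horrocks, Kutz, and Sattler 2006; Kazakov 2008).

For $\mathcal{SH}$ RBoxes, $\Lambda(r)$ consists of the letters $r'\sqsubseteq^*r$ and, for each transitive $t\sqsubseteq^*r$, the nonempty words over $\{r'\mid r'\sqsubseteq^*t\}$. In this case the automaton can be computed in polynomial time.

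Let $\mathrm{aut}(\mathcal K)$ be the conjunction of $\phi$, the sentences expressing rigidity and the inclusions of length one, and the following axioms. For each universal conjunct $C\sqsubseteq\forall r.D$, take a fresh concept name $X_q$ for each state $q$ of the automaton for $\Lambda(r)$, and add

$$C\sqsubseteq X_q\ \ (q\text{ initial}),\qquad X_q\sqsubseteq\forall r'.X_{q'}\ \ (q\xrightarrow{r'}q'),\qquad X_q\sqsubseteq D\ \ (q\text{ final}).$$

This sentence is tame. A model of $\mathcal K$ satisfies it once $X_q$ is interpreted, in each world, as the set of elements reachable from $C$ by a word leading to $q$.

Conversely, take a model of $\mathrm{aut}(\mathcal K)$. In each world, enlarge every role $r$ to the pairs joined by a path that spells a word of $\Lambda(r)$. All inclusions now hold, and simple roles are unchanged. The added axioms secure the universal conjuncts, so $\phi$ remains true.

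Finally, let $R$ be rigid. By shielding, every word of $\Lambda(R)$ arises from a word of rigid roles in $\Lambda(R)$ by replacing letters with simple subroles. The inclusions of length one already held before the enlargement. So the new extension of $R$ is a union of compositions of old rigid relations, and it does not depend on the world.

Thus $\mathcal K$ and $\mathrm{aut}(\mathcal K)$ are equisatisfiable, and Theorem 7 applies. ∎

RBoxes of $\mathcal{ALCH}$ and of $\mathcal S$ are always shielded. This gives the upper bound in Theorem 5 for the thirty logics that contain neither $\mathcal{SH}$ nor $\mathcal{ALCOIF}$.

### 4.2 Unshielded Transitivity in $\mathcal{SH}$

A transitive role $t$ *leaks into* $r$ if $t\sqsubseteq^*R\sqsubseteq^*r$ for some rigid $R$. In that case $\forall r.D$, evaluated in one world, must follow the $t$-paths of every other world. A record of such a path would seem to need two worlds, while a sheet describes only one.

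In $\mathcal{SH}$, however, each edge of a tree model can be made to belong to $t$ either in all worlds or in at most one. The second world is then determined by the path, and a single concept can mark it.

**Theorem 17.** *Satisfiability in $\mathbb S^{\mathrm{rig}}_{\mathcal{SH}}$ is in 2ExpTime.*

*Proof sketch.* Let $\mathtt{An}$ be the conjunction of $\neg\{a\}$ over all constants $a$ of $\mathcal K$. For each universal conjunct $C\sqsubseteq\forall r.D$ and each $t$ leaking into $r$, take fresh concept names $W,X,Y,Z_a$ and the axioms

- **(L1)** $\mathtt{An}\sqsubseteq\forall t.\mathtt{An}$;
- **(L2)** $\{a\}\sqcup Z_a\sqsubseteq\forall t.Z_a$ and $C(a)\to(\Diamond Z_a\sqsubseteq D)$, for each constant $a$;
- **(L3)** $\mathtt{An}\sqsubseteq\forall(t\cap\neg\Box t).W$ and $W\sqsubseteq\forall t.W$;
- **(L4)** $C\sqcap\mathtt{An}\sqsubseteq Y$ and $Y\sqsubseteq\forall(t\cap\Box t).Y\sqcap\forall(\Diamond t).X$;
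- **(L5)** $X\sqsubseteq D\sqcap\forall\big(\Diamond(t\cap\mathrm{src}\,W)\big).X$.

Axiom (L2) handles paths that start at named elements. For the other paths, $Y$ carries the obligation along edges present in all worlds, and $X$ carries it along edges of the world marked by $W$.

Let $\mathrm{leak}(\mathcal K)$ be the conjunction of these axioms. The sentence $\mathrm{aut}(\mathcal K)\wedge\mathrm{leak}(\mathcal K)$ has polynomial size and no inverses, so Theorem 7 applies to it. Appendix B proves that it is equisatisfiable with $\mathcal K$. ∎

## 5 Leaking Paths Break Decidability

Each of functionality, inverses and nominals invalidates the argument of Section 4.2. We show this by a single reduction with one exchangeable part. The common idea is that every world marks an interval on a rigid path. A leak lets one world inspect the intervals of the others, which is enough to control their lengths exactly.

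A *tiling system* consists of tiles $1,\dots,k$ and horizontal and vertical compatibility relations $H$ and $V$. It is undecidable whether a given system tiles $\mathbb N\times\mathbb N$ (Berger 1966).

### 5.1 A Grid on a Single Path

As in Marx and Reynolds (1999), we number the cells along diagonals:

$$(0,0),\ (1,0),\ (0,1),\ (2,0),\ (1,1),\ (0,2),\ \dots$$

Let $f(p)$ be the number of the right neighbour of cell $p$. Its upper neighbour then has number $f(p)+1$. Let $c_p=2$ if cell $p$ is in the leftmost column, and $c_p=1$ otherwise. We have

$$f(0)=1,\qquad f(p+1)=f(p)+c_p .$$

For each $\theta=(i,c)\in\{1,\dots,k\}\times\{1,2\}$ we use a concept name $T_\theta$, and we abbreviate

$$T^c=\bigsqcup_iT_{(i,c)},\quad T=T^1\sqcup T^2,\quad \mathit{Right}_{(i,c)}=\bigsqcup_{(i,j)\in H}T_{(j,1)},\quad \mathit{Up}_{(i,c)}=\bigsqcup_{(i,j)\in V}T_{(j,c)}.$$

Let $E$ be a rigid role. The role $m$ is $E$ itself, except in one case below, where it is a flexible subrole of $E$.

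The exchangeable part is a relation $K$, given as a composition of rigid roles, their converses, and tests $(\Box B)?$. It is thus the same in all worlds. An axiom $C\sqsubseteq\forall K_1.\cdots\forall K_n.D$ over such steps abbreviates $C\sqsubseteq X_0$, $X_{i-1}\sqsubseteq\forall K_i.X_i$ and $X_n\sqsubseteq D$, with fresh $X_i$. A converse step $X\sqsubseteq\forall R^-.X'$ is written $\exists R.X\sqsubseteq X'$, and a test step is written $X\sqcap\Box B\sqsubseteq X'$. Hence the following axioms need only $\mathcal{ALC}$. In them, $c$ ranges over $\{1,2\}$, and $\forall E^c$ stands for $c$ nested $\forall E$.

1. $T\sqsubseteq\Diamond(\mathtt{Start}\sqcap\exists m.T)$, $\ T_\theta\sqsubseteq\Box T_\theta$, and $T_\theta\sqcap T_{\theta'}\sqsubseteq\bot$ for $\theta\ne\theta'$.
2. $\mathtt{Start}\sqsubseteq\mathtt{In}$, $\ \mathtt{In}\sqsubseteq\neg\mathtt{Out}_0\sqcap\forall E.(\mathtt{In}\sqcup\mathtt{Out}_0)$, $\ \mathtt{Out}_0\sqsubseteq\forall E.(\mathtt{Out}_0\sqcap\mathtt{Out}_1)$, and $\mathtt{Out}_1\sqsubseteq\forall E.\mathtt{Out}_2$.
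3. $T^c\sqcap\exists E.\mathtt{Start}\sqsubseteq\forall K.\forall E^c.\neg\mathtt{Out}_0$.
4. $T^c\sqcap\mathtt{Start}\sqsubseteq\forall E.\forall K.\neg\mathtt{Out}_c$.
5. $\mathtt{Start}\sqcap T_\theta\sqsubseteq M_\theta$, $\ M_\theta\sqsubseteq\forall E.M_\theta$, and $M_\theta\sqcap\mathtt{In}\sqcap\exists E.\mathtt{Out}_0\sqsubseteq\mathit{Right}_\theta\sqcap\forall E.\mathit{Up}_\theta$.
6. $\big(T^2\sqcap\Diamond(\mathtt{Start}\sqcap\exists m.T\sqcap\forall E.(\mathtt{In}\sqcap\forall E.\mathtt{Out}_0))\big)(o)$.

In any model, (6) and (1) yield elements $d_0=o,d_1,\dots$ of $T$ and worlds $\pi_0,\pi_1,\dots$ such that $d_p\in\mathtt{Start}^{\pi_p}$ and $(d_p,d_{p+1})\in m^{\pi_p}\subseteq E$. We take $\pi_0$ to be the witness for (6).

A tiling, in turn, yields a *standard structure*. Its domain and its set of worlds are both $\mathbb N$. We let $o=0$, let $E$ be the successor relation, and put $p$ into $T_{(i,c_p)}$ if cell $p$ carries tile $i$. In world $p$ we set

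$$\mathtt{Start}=\{p\},\qquad\mathtt{In}=[p,f(p)],\qquad\mathtt{Out}_c=\{j\mid j>f(p)+c\}\quad(c=0,1,2).$$

There, $M_\theta$ is $[p,\infty)$ if $p\in T_\theta$ and empty otherwise. If $m\ne E$, then $m=\{(p,p+1)\}$ in world $p$.

**Lemma 18.** *Suppose that $K$ and a set of additional axioms have the following properties.*

- **(K1)** *In any model of all the axioms, if $q>p$ and $d_p,\dots,d_q\in\mathtt{In}^{\pi_p}$, then $(d_p,d_q)\in K$.*
- **(K2)** *Every standard structure extends to a model of the additional axioms in which $(i,j)\in K$ implies $j\le f(i)$ for all $i,j\in\mathbb N$. New elements have no $E$-edges and belong to none of the concept names displayed in (1)–(6).*

*Then the axioms are satisfiable iff a tiling exists.*

*Proof.* Given a tiling, extend the standard structure by (K2). Axioms (1), (2), (5) and (6) hold by construction.

For (3), the left-hand side holds only at an element $p$, in world $p+1$, with $c=c_p$. Each $K$-successor $j\in\mathbb N$ of $p$ satisfies $j+c\le f(p)+c=f(p+1)$, as required. For (4), the left-hand side holds only at $p$, in world $p$, with $c=c_p$. Each $K$-successor $j\in\mathbb N$ of $p+1$ satisfies $j\le f(p)+c$, as required. New elements cause no violations.

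Conversely, take a model. Let $e_p\in\mathbb N\cup\{\infty\}$ be the supremum of all $q\ge p$ with $d_p,\dots,d_q\in\mathtt{In}^{\pi_p}$. By (2),

$$d_q\in\mathtt{Out}_c^{\pi_p}\quad\text{whenever }q>e_p+c\qquad(c=0,1,2).\tag{$*$}$$

If $e_p=f(p)$ and $d_p\in T_\theta$, then (5) and $(*)$ give

$$d_{f(p)}\in\mathit{Right}_\theta\quad\text{and}\quad d_{f(p)+1}\in\mathit{Up}_\theta.\tag{$**$}$$

We prove by induction that $e_p=f(p)$ and $d_p\in T^{c_p}$. For $p=0$, this follows from (6). Assume it up to $p$, and put $c=c_p$.

Cell $p+1$ is either the right neighbour of an earlier cell, or the upper neighbour of an earlier cell in the leftmost column. In both cases $(**)$ gives $d_{p+1}\in T^{c_{p+1}}$.

By (K1), $(d_p,d_{f(p)})\in K$. Axiom (3) in world $\pi_{p+1}$ therefore gives $d_{f(p)+c}\notin\mathtt{Out}_0^{\pi_{p+1}}$. By $(*)$, we get $e_{p+1}\ge f(p)+c$.

If this inequality were strict, (K1) would give $(d_{p+1},d_{f(p)+c+1})\in K$. Axiom (4) in world $\pi_p$ would then exclude $d_{f(p)+c+1}$ from $\mathtt{Out}_c^{\pi_p}$, contradicting $(*)$. Hence $e_{p+1}=f(p)+c=f(p+1)$.

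Each $d_p$ belongs to exactly one $T_\theta$, independently of the world. By $(**)$, these labels define a tiling. ∎

### 5.2 Undecidability for Expressive Logics

**Theorem 19.** *Satisfiability is undecidable in $\mathbb S^{\mathrm{rig}}_{\mathcal L}$ for $\mathcal L=\mathcal{SHF},\mathcal{SHI},\mathcal{SHO},\mathcal{SR},\mathcal{ALCOIF}$, and in $\mathbb S^{\mathrm{full}}_{\mathcal{SH}}$.*

*Proof.* We supply the additional axioms for each case. Upper-case role names are rigid and lower-case ones are flexible. The role $t$ is always declared transitive. Superscripts $p$ refer to the worlds of the standard structure. Note that $f$ is increasing.

**$\mathcal{SHF}$.** Let $K$ be a role name, declare $E$ functional, and add

$$s\sqsubseteq E,\qquad s\sqsubseteq t\sqsubseteq K,\qquad\mathtt{In}\sqcap\exists E.\mathtt{In}\sqsubseteq\exists s.\top.$$

By functionality, every $E$-edge within $\mathtt{In}$ is an $s$-edge in that world. Transitivity of $t$ gives (K1). For (K2), let $s^p$ and $t^p$ be the restrictions of $E$ and $<$ to $[p,f(p)]$, and let $K=\{(i,j)\mid j\le f(i)\}$.

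**$\mathbb S^{\mathrm{full}}_{\mathcal{SH}}$.** Add $s\sqsubseteq t\sqsubseteq K$ and $\mathtt{In}\sqsubseteq\forall(E\cap\neg s).\neg\mathtt{In}$. The argument and the structure are the same as before.

**$\mathcal{SHI}$.** Let $K=R^-\circ(\Box A)?\circ R\circ(\Box B)?\circ R^-$ and add

$$E\sqsubseteq t\sqsubseteq R,\qquad\mathtt{Start}\sqsubseteq\exists t^-.\Box A,\qquad\mathtt{In}\sqsubseteq\exists t.\Box B.$$

For (K1), take $\xi\in\Box A$ and $\eta\in\Box B$ with $(\xi,d_p),(d_q,\eta)\in t^{\pi_p}$. As $E\sqsubseteq t$, also $(\xi,\eta)\in t^{\pi_p}$. All three pairs lie in $R$, so $(d_p,d_q)\in K$.

For (K2), add elements $\xi_p$ and $\eta_p$ for each $p$. In all worlds, let $A$ consist of the $\xi_p$ and $B$ of the $\eta_p$. Let $t^p$ be the transitive closure of

$$E\ \cup\ \{(\xi_p,p)\}\ \cup\ \big([p,f(p)]\times\{\eta_p\}\big),$$

and let $R=\bigcup_pt^p$. A $K$-path from $i$ first goes to some $\xi_p$ with $p\le i$. It must continue to $\eta_p$, because $\xi_p$ has $t$-successors only in world $p$. If it ends at $j\in\mathbb N$, then $j\le f(p)\le f(i)$.

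**$\mathcal{SHO}$.** Let $K=U\circ R\circ(\Box B)?\circ R^-$ and add

$$E\sqsubseteq t\sqsubseteq R,\qquad\mathtt{Start}\sqsubseteq\exists U.\exists t.\{o\},\qquad\mathtt{In}\sqsubseteq\exists t.\Box B.$$

In world $\pi_p$, some $U$-successor of $d_p$ has a $t$-path through $o=d_0,\dots,d_q$ to a $t$-successor of $d_q$ in $\Box B$. This gives (K1). For (K2), take the previous structure with $(\xi_p,0)$ in place of $(\xi_p,p)$, and let $U=\{(p,\xi_p)\mid p\in\mathbb N\}$. A $K$-path from $i$ passes through $\xi_i$ and $\eta_i$, so if it ends at $j\in\mathbb N$, then $j\le f(i)$.

**$\mathcal{SR}$.** Here $m$ is flexible. Let $K=R\circ U^-$, and add $\mathtt{In}\sqsubseteq\exists u.\top$ and the regular inclusions

$$m\sqsubseteq E\sqsubseteq t,\qquad u\sqsubseteq U,\qquad m\circ u\sqsubseteq R,\qquad m\circ t\circ u\sqsubseteq R.$$

In world $\pi_p$, the path from $d_p$ to $d_q$ begins with an $m$-edge. So $d_p$ is $R$-related to a $u$-successor of $d_q$, which gives (K1). For (K2), add elements $\eta_p$. Let $t$ be the order $<$ on $\mathbb N$, $u^p=[p,f(p)]\times\{\eta_p\}$, $U=\bigcup_pu^p$, and $R=\{(p,\eta_p)\mid p\in\mathbb N\}$.

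**$\mathcal{ALCOIF}$.** This case is due to Gómez Álvarez and Rudolph (2025), and their idea fits our scheme. Let $K$ be a role name, declare $g$ functional, and add $\mathtt{Start}\sqsubseteq\exists g^-.\{o\}$ and $\mathtt{In}\sqsubseteq\exists K^-.\mathtt{Start}$. Each world has at most one $\mathtt{Start}$ element, which gives (K1). For (K2), let $g^p=\{(0,p)\}$ and $K=\{(i,j)\mid j\le f(i)\}$. ∎

Together, Theorems 16, 17 and 19 prove Theorem 5.

Guardedness cannot be dropped either. With unrestricted role negation, the single axiom $\mathtt{Start}\sqsubseteq\forall(\neg K).\neg\mathtt{In}$ satisfies (K1), and (K2) holds with the last choice of $K$. This is a form of Kripke's (1962) encoding of a binary relation by unary predicates under a modality; see also Kontchakov, Kurucz, and Zakharyaschev (2005).

### 5.3 Undecidability for Standpoint $\mathcal{EL}+$

Standpoint $\mathcal{EL}+$ offers $\top$, $\bot$, conjunction, existential restrictions, $\mathsf{Self}$, chain axioms and modalities, and it is tractable (Gómez Álvarez, Rudolph, and Strass 2023a). It has no disjunction, so we need a different reduction. We use grammars, which have also been applied to rigid roles in temporal $\mathcal{EL}$ (Bourgaux, Gnatenko, and Thomazo 2025).

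**Theorem 20.** *Satisfiability in Standpoint $\mathcal{EL}+$ with rigid roles is undecidable, even for regular RBoxes.*

*Proof.* It is undecidable whether two context-free grammars over $\{0,1\}$ generate a common word (Bar-Hillel, Perles, and Shamir 1961). We may take them in Chomsky normal form without the empty word, with disjoint nonterminals and start symbols $S_1,S_2$. Write $L(A)$ for the language of a nonterminal $A$, and use $A$ also as a concept name.

Take rigid roles $E_0,E_1,R_A$, flexible roles $m,s_A$, a transitive role $t$ with $E_0\sqsubseteq t$ and $E_1\sqsubseteq t$, and the axioms

$$
\begin{gathered}
\top\sqsubseteq\exists E_0.\top\sqcap\exists E_1.\top\sqcap\Diamond M,\qquad S_1\sqcap S_2\sqsubseteq\bot,\\
M\sqsubseteq\exists m.\mathsf{Self},\qquad A\sqsubseteq\exists s_A.\mathsf{Self},\qquad s_A\circ t\circ m\sqsubseteq R_A,\\
\exists E_i.M\sqsubseteq A\ \text{ for each rule }A\to i,\qquad\exists R_B.C\sqsubseteq A\ \text{ for each rule }A\to BC.
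\end{gathered}
$$

Suppose that $L(S_1)\cap L(S_2)=\emptyset$. Let both the domain and the set of worlds be $\{0,1\}^*$. Let $E_i$ append the letter $i$, let $t$ be the proper prefix relation, and let $R_A=\{(u,uz)\mid z\in L(A)\}$. In world $v$, let $M=\{v\}$ and $A=\{u\mid v\in uL(A)\}$, and let $m$ and $s_A$ be the identity relations on these two sets. All axioms hold.

Conversely, take a model. Choose elements $d_u$ for $u\in\{0,1\}^*$ with $(d_u,d_{ui})\in E_i$, and worlds $\pi_u$ with $d_u\in M^{\pi_u}$. We claim that $z\in L(A)$ implies

$$d_u\in A^{\pi_{uz}}\quad\text{and}\quad(d_u,d_{uz})\in R_A\qquad\text{for all }u.$$

The second part follows from the first by the chain axiom in world $\pi_{uz}$. We prove the first by induction on $|z|$. For a single letter it is immediate. Otherwise $z=z_1z_2$ with $z_1\in L(B)$ and $z_2\in L(C)$ for a rule $A\to BC$. By induction, $(d_u,d_{uz_1})\in R_B$ and $d_{uz_1}\in C^{\pi_{uz}}$. Since $R_B$ is rigid, $d_u\in A^{\pi_{uz}}$.

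A word in $L(S_1)\cap L(S_2)$ would therefore violate $S_1\sqcap S_2\sqsubseteq\bot$. ∎

## 6 Conclusions and Future Work

We have classified standpoint reasoning with rigid roles across sixty description logics. Undecidability has two sources. One is the known combination of nominals, inverses and counting. The other is a flexible path that feeds into a rigid role, which already affects $\mathcal{SHI}$, $\mathcal{SHO}$, $\mathcal{SHF}$ and $\mathcal{EL}+$. Both can be excluded by syntactic checks. What remains includes large fragments of OWL 2 DL, and these stay decidable even when modal operators are applied freely to simple roles.

Several questions remain. Our RBoxes hold in all worlds, and we do not apply modal operators to non-simple roles. We have not shown the 3ExpTime bound of Theorem 16 to be tight. Our construction yields infinite domains in general, so finite satisfiability needs other methods. Data complexity and query answering are also natural next steps.

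## References

Artale, A.; Hampson, C.; Kontchakov, R.; Mazzullo, A.; and Wolter, F. 2025. Decidability in first-order modal logic with non-rigid constants and definite descriptions. arXiv:2509.08165.

Artale, A.; Lutz, C.; and Toman, D. 2007. A description logic of change. In *Proc. IJCAI*, 218–223.

Baader, F.; Ghilardi, S.; and Lutz, C. 2012. LTL over description logic axioms. *ACM Transactions on Computational Logic* 13(3).

Bar-Hillel, Y.; Perles, M.; and Shamir, E. 1961. On formal properties of simple phrase structure grammars. *Zeitschrift für Phonetik, Sprachwissenschaft und Kommunikationsforschung* 14.

Berger, R. 1966. The undecidability of the domino problem. *Memoirs of the AMS* 66.

Böhme, S., and Lippmann, M. 2015. Decidable description logics of context with rigid roles. In *Proc. FroCoS*.

Bourgaux, C.; Gnatenko, A.; and Thomazo, M. 2025. Analysing temporal reasoning in description logics using formal grammars. In *Proc. ECAI*.

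Calvanese, D.; Eiter, T.; and Ortiz, M. 2009. Regular path queries in expressive description logics with nominals. In *Proc. IJCAI*.

Demri, S., and de Nivelle, H. 2005. Deciding regular grammar logics with converse through first-order logic. *Journal of Logic, Language and Information* 14(3):289–329.

Gabbay, D. M.; Kurucz, A.; Wolter, F.; and Zakharyaschev, M. 2003. *Many-Dimensional Modal Logics: Theory and Applications*. Elsevier.

Gómez Álvarez, L., and Rudolph, S. 2021. Standpoint logic: Multi-perspective knowledge representation. In *Proc. FOIS*, 3–17.

Gómez Álvarez, L., and Rudolph, S. 2024. Reasoning in SHIQ with axiom- and concept-level standpoint modalities. In *Proc. KR*, 383–393.

Gómez Álvarez, L., and Rudolph, S. 2025. Putting perspective into OWL [sic]: Complexity-neutral standpoint reasoning for ontology languages via monodic S5 over counting two-variable first-order logic. arXiv:2508.00653.

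Gómez Álvarez, L.; Rudolph, S.; and Strass, H. 2023a. Pushing the boundaries of tractable multiperspective reasoning: A deduction calculus for standpoint EL+. In *Proc. KR*, 333–343.

Gómez Álvarez, L.; Rudolph, S.; and Strass, H. 2023b. Tractable diversity: Scalable multiperspective ontology management via standpoint EL. In *Proc. IJCAI*, 3258–3267.

Horrocks, I.; Kutz, O.; and Sattler, U. 2006. The even more irresistible SROIQ. In *Proc. KR*, 57–67.

Kazakov, Y. 2008. RIQ and SROIQ are harder than SHOIQ. In *Proc. KR*, 274–284.

Kontchakov, R.; Kurucz, A.; and Zakharyaschev, M. 2005. Undecidability of first-order intuitionistic and modal logics with two variables. *Bulletin of Symbolic Logic* 11(3).

Kripke, S. 1962. The undecidability of monadic modal quantification theory. *Zeitschrift für mathematische Logik und Grundlagen der Mathematik* 8.

Marx, M., and Reynolds, M. 1999. Undecidability of compass logic. *Journal of Logic and Computation* 9(6).

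Pratt-Hartmann, I. 2007. Complexity of the guarded two-variable fragment with counting quantifiers. *Journal of Logic and Computation* 17(1).

Wolter, F., and Zakharyaschev, M. 1999. Modal description logics: Modalizing roles. *Fundamenta Informaticae* 39(4).

## Appendix A: Proof of Lemma 9

Let $\mathfrak M$ be a model of $\phi$ with domain $\Delta$, and fix one case of Definition 3 that applies to $\phi$. We build a structure $\widehat{\mathfrak M}$ with the same worlds, standpoints and named elements. Each of its elements $u$ will be a copy of an element $\bar u\in\Delta$, with $\bar o=o$ for $o\in N$.

*The domain.* Create one top node for each element of $\Delta\setminus N$. For a top node $v$, let $\mathrm{old}(v)=N\cup\{v\}$. For a deep node $v$ with parent $v'$, let

$$\mathrm{old}(v)=\begin{cases}\{v,v'\}&\text{in case (IQ)},\\ N\cup\{v,v'\}&\text{otherwise.}\end{cases}$$

Give $v$ one child for each element of $\Delta$ that has no copy in $\mathrm{old}(v)$. Let $\mathrm{vis}(v)$ consist of $\mathrm{old}(v)$ and these children, and let $\mathrm{vis}(o)=\mathrm{nb}(o)$ for $o\in N$.

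For every element $u$, we have $\mathrm{vis}(u)\subseteq\mathrm{nb}(u)$, and $v\mapsto\bar v$ is a bijection from $\mathrm{vis}(u)$ onto $\Delta$. In cases (OQ) and (OI), named elements have no further copies.

*The interpretation.* Call a pair $(u,v)$ *kept* if $v\in\mathrm{vis}(u)$, or if $u\in N$ and we are in case (OI). In each world, put $u$ into $A$ iff $\bar u\in A$. Put $(u,v)$ into $r$ iff the pair is kept and $(\bar u,\bar v)\in r$.

In cases (IQ) and (OI), being kept is symmetric. In case (OQ), there are no inverses. In all three cases, it follows by induction that the guards in $\phi$ hold only on kept pairs.

*Preservation.* We claim that, in every world and for all expressions in $\mathit{cl}$:

- $u\in C$ in $\widehat{\mathfrak M}$ iff $\bar u\in C$ in $\mathfrak M$;
- for kept pairs, $(u,v)\in\rho$ in $\widehat{\mathfrak M}$ iff $(\bar u,\bar v)\in\rho$ in $\mathfrak M$.

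We argue by simultaneous induction. Names, Boolean operators, $\mathrm{src}$, $\mathrm{tgt}$ and assertions are immediate. So is $\Diamond$, because being kept does not depend on the world. Inverses are handled by symmetry. For $\mathrm{id}$, note that a kept pair satisfies $u=v$ iff $\bar u=\bar v$. Nominals occur only in cases (OQ) and (OI), where named elements have no further copies.

For $\langle C\rangle$, every element of $\Delta$ has a copy in each $\mathrm{vis}(u)$. This gives the claim and (F1). Condition (F2) is trivial for this restriction.

For ${\ge}n\,G$, the bijection matches the $G$-successors of $u$ in $\mathrm{vis}(u)$ with those of $\bar u$. There are no other successors unless $u\in N$ and we are in case (OI). In that case $n=1$, and any other successor is a copy of a successor of $\bar u$, which also has a copy in $\mathrm{vis}(u)$. This gives the claim, (F1) and (F2).

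In particular, $\widehat{\mathfrak M}$ is a model of $\phi$. ∎

## Appendix B: Proof of Theorem 17

It remains to show that $\mathcal K$ and $\mathrm{aut}(\mathcal K)\wedge\mathrm{leak}(\mathcal K)$ are equisatisfiable. Call a pair *permanent* for $t$ if it belongs to $t$ in all worlds.

### B.1 From the Sentence to the Knowledge Base

Take a model of the sentence. In each world $\pi$, enlarge each role $r$ to

$$r^\pi\ \cup\bigcup_{\substack{t\text{ transitive}\\ t\sqsubseteq^*r}}(t^\pi)^+\ \cup\bigcup_{\substack{t\text{ leaks into }r\\ \pi'\in\Pi}}(t^{\pi'})^+ .$$

Simple roles are unchanged, and the inclusions of length one still hold. If $r$ is rigid, every transitive $t\sqsubseteq^*r$ leaks into it, so the new extension is independent of $\pi$.

If $t$ leaks into $r$ through $R$, then $t^{\pi'}\subseteq R^{\pi'}=R^\pi\subseteq r^\pi$. For transitive $r$, the new extension is therefore exactly $(r^\pi)^+$. Hence the RBox is satisfied.

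Now consider a universal conjunct $C\sqsubseteq\forall r.D$. Pairs from the first two parts of the union are covered by $\mathrm{aut}(\mathcal K)$. For the third part, let $\delta_0,\dots,\delta_k$ be a $t^{\pi'}$-path with $k\ge1$ and $\delta_0\in C^\pi$. We must show that $\delta_k\in D^\pi$.

If $\delta_0$ is named by $a$, then $\delta_k\in Z_a^{\pi'}$, and (L2) gives $\delta_k\in D^\pi$.

Otherwise all $\delta_i$ are unnamed, by (L1). Let $j$ be the least index such that $(\delta_j,\delta_{j+1})$ is not permanent, or $j=k-1$ if there is none. By (L4), $\delta_j\in Y^\pi$ and $\delta_{j+1}\in X^\pi$. If $j+1<k$, then (L3) puts $\delta_{j+1},\dots,\delta_k$ into $W^{\pi'}$, and (L5) propagates $X^\pi$ along the rest of the path. In either case $\delta_k\in X^\pi\subseteq D^\pi$.

By the normal form, the enlarged structure is a model of $\mathcal K$.

### B.2 From the Knowledge Base to the Sentence

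Let $\mathfrak M$ be a model of $\mathcal K$. We build $\mathfrak M'$ with the same worlds and standpoints. Its elements are the sequences

$$u=\delta_0\,(r_1,\pi_1,\delta_1)\cdots(r_k,\pi_k,\delta_k),$$

where $k\ge0$, $\delta_0\in\Delta$ and $(\delta_{i-1},\delta_i)\in r_i^{\pi_i}$. Put $\bar u=\delta_k$. Constants denote sequences with $k=0$, and concept names are inherited from $\bar u$. Roles between named elements are as in $\mathfrak M$.

The only other edges lead from $u$ to a child $u\,(r,\pi,\delta)$. Such an edge belongs to $s^{\pi'}$ iff

- $r\sqsubseteq^*s$ and $\pi'=\pi$, or
- $r\sqsubseteq^*R\sqsubseteq^*s$ for some rigid $R$.

This structure satisfies the rigidity declarations and the inclusions of length one. The map $u\mapsto\bar u$ is surjective and preserves edges in each world. Moreover, every edge leaving $\bar u$ lifts to an edge leaving $u$ in the same world. By induction, the map preserves and reflects all concepts of $\phi$, so $\mathfrak M'$ is a model of $\phi$.

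Interpret the names $X_q$ by reachability, as in Section 4.1. Since paths project to $\mathfrak M$, we obtain a model of $\mathrm{aut}(\mathcal K)$.

Now fix a universal conjunct $C\sqsubseteq\forall r.D$ and a role $t$ leaking into $r$. Every edge leaving an unnamed element leads to a child, so (L1) holds. Such an edge is either permanent for $t$ or belongs to $t$ in at most one world. Interpret the fresh names as follows.

- $Z_a^\pi$ contains the ends of nonempty $t^\pi$-paths from $a$.
- $W^\pi$ contains the ends of $t^\pi$-paths that start at an unnamed element with a non-permanent edge.
- $Y^\pi$ contains the ends of possibly empty paths of permanent edges that start at an unnamed element of $C^\pi$.
- $X^\pi$ contains the ends of nonempty paths that start at an unnamed element of $C^\pi$ and lie entirely in $t^{\pi'}$ for some $\pi'$.

Axioms (L3) and (L4), and the first half of (L2), hold by definition. A nonempty $t^{\pi'}$-path projects in $\mathfrak M$ to a pair in $t^{\pi'}$, which lies in $r^\pi$ for every $\pi$. This gives the second half of (L2), as well as $X\sqsubseteq D$.

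For the rest of (L5), observe that *each element belongs to $W$ in at most one world*. Indeed, of two witnessing paths with the same end, one is a suffix of the other. The first edge of the shorter path is non-permanent and lies in $t$ in both worlds, so the worlds coincide.

Finally, let $u\in X^\pi$ be witnessed by a $t^{\pi'}$-path, and suppose that $u\in W^{\pi''}$ and $(u,v)\in t^{\pi''}$. If all edges of the path are permanent, it is also a $t^{\pi''}$-path. Otherwise $u\in W^{\pi'}$, and so $\pi'=\pi''$. In both cases the path extends to $v$ within $t^{\pi''}$. Hence $v\in X^\pi$, and (L5) holds. ∎
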